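# Sharp conditions for a Hamiltonian hypergraph to be Berge pancyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey, Li and Luo proved that minimum degree $\binom{\lfloor (n-1)/2\rfloor}{r-1}+1$, the threshold for a Hamiltonian Berge cycle, also forces Berge cycles of all lengths. They asked how dense a Hamiltonian hypergraph can be without being pancyclic. We show that for large $n$ and $3\le r\le n/300$, the largest possible minimum degree is exactly $\binom{\lfloor (n-2)/8\rfloor}{r-1}+1$. We also determine, for large $n$, all uniformities for which a Hamiltonian non-pancyclic hypergraph exists.

## 1. Introduction

An *$r$-graph* is a simple $r$-uniform hypergraph, and $\delta(H)$ is its minimum vertex degree. A *Berge cycle* of length $\ell\ge2$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct hyperedges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices modulo $\ell$. An $n$-vertex hypergraph is *Hamiltonian* if it has a Berge cycle of length $n$, and *pancyclic* if it has Berge cycles of all lengths $2,\dots,n$.

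**Previous results.** Kostochka, Luo and McCourt [8] proved that an $r$-graph with $3\le r<n$ is Hamiltonian if $r<n/2$ and $\delta\ge\binom{\lfloor (n-1)/2\rfloor}{r-1}+1$, or if $r\ge n/2$ and $\delta\ge r$. Bailey, Li and Luo [1] showed that the same condition gives pancyclicity when $r\le\lfloor (n-1)/2\rfloor-2$ and $n\ge70$ (or $n\ge39$ if $r\ge5$). Bailey, Hollars, Li and Luo [2] covered the remaining $r$ for $n\ge55$.

The examples showing that these bounds are sharp are not Hamiltonian. The authors of [1, Section 4] therefore asked how dense a *Hamiltonian* non-pancyclic $r$-graph can be, and whether such hypergraphs exist for large $r$. A theorem of Entringer and Schmeichel [4] on bipartite graphs shows that none exists for $r>n/2$. A theorem of Hu and Sun [7] excludes them when both $r$ and $\delta$ are at least $|E(H)|/3+4$. For $r\ge\lfloor (n-1)/2\rfloor-1$, pancyclicity is proved in [2] given enough hyperedges outside a Hamiltonian cycle. Shin [10] showed that one such hyperedge suffices when $r=\lfloor (n-1)/2\rfloor$ and $n$ is large.

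**New results.** Put $k=\lfloor (n-2)/8\rfloor$ and
$$
\delta_0(n,r)=\begin{cases}
\binom{k}{r-1}+2, & 3\le r\le n/300,\\[2pt]
\binom{k}{r-1}+55, & n/300<r\le k-2,\\[2pt]
n^2, & k-2<r\le n/4+1,\\[2pt]
0, & n/4+1<r<n.
\end{cases}
$$
There is an absolute constant $n_0$ such that the following hold for all $n\ge n_0$ and $3\le r<n$.

**Theorem 1.** *Every Hamiltonian $n$-vertex $r$-graph $H$ with $\delta(H)\ge\delta_0(n,r)$ is pancyclic. For every $r\le k+1$ there is a Hamiltonian $n$-vertex $r$-graph with minimum degree $\binom{k}{r-1}+1$ and no Berge cycle of length $n-1$.*

**Theorem 2.** *A Hamiltonian non-pancyclic $n$-vertex $r$-graph exists if and only if $n=4r-4$ or $n\ge4r-2$.*

Theorem 1 is exact for $r\le n/300$, and exact up to an additive constant for $r\le k-2$. Together with [8], it implies the minimum degree theorems of [1] and [2] for $n\ge n_0$. Once Hamiltonicity is known, it lowers the binomial term in [1] by a factor of at least $4^{r-1}$. Theorem 2 strengthens Shin's main theorem: no extra hyperedge is needed, and the true transition is at $n/4$ rather than $n/2$.

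We do not compute $n_0$, so the earlier theorems remain the best available for small $n$. We do not claim that the bound $n^2$ is sharp.

The proofs use Pósa rotations [9]. Lemma 3 is a variant of a theorem of Gould, Haxell and Scott [6]. The idea of modifying a Hamilton cycle along an ordered blow-up, used in Lemma 5, appears in work of Bucić, Jahn, Pokrovskiy and Sudakov [3]. As in [1], graph cycles are lifted to Berge cycles by a matching. Besides Hall's theorem, we need one theorem of Erdős [5]:

**(E)** *For fixed $m,t$ and $\varepsilon>0$, and $|X|$ large, every subset of $X^m$ of density at least $\varepsilon$ contains a product of $m$ sets of size $t$.*

## 2. Constructions

### The construction for Theorem 1

Take disjoint $k$-sets $W_1,W_2$. On the other $n-2k\ge6k+2$ vertices take a vertex-coloured forest $\Lambda$ consisting of:

- $k-1$ paths coloured $121$;
- $k-1$ paths coloured $212$;
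- two paths, each with at least four vertices, whose colour sequences begin with $12$ and end with $12$.

The *ordinary* hyperedges consist of a vertex of colour $a$ and any $r-1$ vertices of $W_a$. For each edge $xy$ of $\Lambda$, named so that $y$ is not a leaf, add one *special* hyperedge. It consists of $x$, $y$ and $r-2$ vertices of $W_a$, where $a$ is the colour of $y$.

The minimum degree is $\binom{k}{r-1}+1$, attained at the leaves. For a Hamiltonian Berge cycle, alternate the vertices of $W_1$ with the $121$-paths, do the same with $W_2$ and the $212$-paths, and join the two pieces by the two long paths.

Suppose a Berge cycle omits exactly one vertex $z$. Call colour $a$ *full* if $z$ is not a leaf of colour $a$. If $a$ is full, each of the $2k$ leaves of colour $a$ must use an ordinary hyperedge, which joins it to $W_a$. This exhausts the $2k$ incidences available at $W_a$. Hence $z\notin W_a$, each such leaf is joined to $W_a$ exactly once, and no other vertex is joined to $W_a$.

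If $z$ is a leaf, its neighbour $y$ in $\Lambda$ is a non-leaf of the other colour, which is full. So $y$ can use neither an ordinary hyperedge nor the special hyperedge of $zy$. Only one hyperedge remains for $y$, a contradiction.

If $z$ is not a leaf, both colours are full. Then $z\in V(\Lambda)$, and every vertex of $\Lambda-z$ must be joined to all of its $\Lambda$-neighbours. This fails at a neighbour of $z$.

### The construction for Theorem 2

Colour the edges of an $n$-cycle by $(1122)^{r-1}$. If $n\ge4r-2$, follow this by one $1$ and then $n-4r+3$ copies of $2$. Let $W_a$ consist of the centres of the $r-1$ runs $aa$ in $(1122)^{r-1}$. Enlarge each edge of colour $a$ to an $r$-set using vertices of $W_a$. The $n$ resulting sets are distinct and form a Hamiltonian $r$-graph.

A Berge cycle of length $n-1$ omits one vertex and one hyperedge. Every vertex outside $W_1\cup W_2$ has degree $2$, and every hyperedge contains such a vertex. So the omitted hyperedge is some $W_a\cup\{u\}$, the omitted vertex is $u$, and every other vertex outside $W_1\cup W_2$ uses both its hyperedges. The vertex $u$ lies in no other hyperedge of colour $a$. Therefore only $2|W_a|-1$ incidences remain for $W_a$, a contradiction.

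## 3. Cycles with many chords

Throughout, $\eta>0$ is a sufficiently small absolute constant and $N$ is sufficiently large. "Bounded", $O(1)$ and $\Omega(\cdot)$ refer to constants depending only on $\eta$. The constant in $O(\eta N)$ does not depend on $\eta$.

A *frame* consists of a cycle $C$ on $N$ vertices, a graph $\Gamma$ of *chords* on $V(C)$ that is edge-disjoint from $C$, and a set of *active* vertices, such that:

- either all vertices are active, or $C\cup\Gamma$ is bipartite and the active vertices form one side;
- every active vertex $x$ has a $\Gamma$-neighbourhood $\Gamma(x)$ of size at least $(1/8-\eta)N$.

Unless stated otherwise, paths and cycles lie in the complete graph on $V(C)$. One is *near* if it omits only boundedly many edges of $C$. A subpath of $C$ is *intact* in it if all its edges are present.

On an oriented path or cycle $P$, we write $v^-,v^+$ for the predecessor and successor of $v$. We write $u\overrightarrow Pv$ and $u\overleftarrow Pv$ for the forward and backward subpaths from $u$ to $v$. If $P$ runs from $x$ to $z$, then *rotating at $v$* gives the path $v^-\overleftarrow Px\,v\overrightarrow Pz$.

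**Lemma 3.** *There is a constant $K$ such that, in every frame, $C\cup\Gamma$ has cycles of all even lengths from $4$ to $80$, and of all lengths $\ell\equiv N\pmod2$ with $41\le\ell\le N-K$.*

*Proof.* First let $P=p_0\dots p_m$, with $m\ge41$, be a path in $C\cup\Gamma$ avoiding a set $F$ of $78$ vertices. We shorten it by an even number between $2$ and $78$, keeping its ends and avoiding $F$.

Choose $a\in\{0,1\}$ with $p_a$ active. For $u\in\{a,a+4,\dots,a+40\}$ put
$$A_u=\big(\Gamma(p_u)\setminus(V(P)\cup F)\big)\cup\{p_{j-u}:j>41,\ p_j\in\Gamma(p_u)\}.$$
These eleven sets each have more than $N/11$ elements, so $A_u\cap A_v\ne\emptyset$ for some $u<v$. A common vertex outside $P$ shortens $P$ by $v-u-2$. A common vertex $p_j$ gives the path
$$p_0\overrightarrow Pp_u\,p_{j+u}\overleftarrow Pp_v\,p_{j+v}\overrightarrow Pp_m,$$
which is shorter by $2(v-u-1)$.

Now write $C=c_0\dots c_{N-1}$. Take consecutive blocks $B_0,\dots,B_{q-1}$ of $\beta$ vertices each, where $\beta$ is a large even constant and $q=\lfloor N/\beta\rfloor$. Call a pair of blocks *dense* if at least $\beta^2/100$ chords join them. By (E), a dense pair contains $K_{40,40}$.

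Each block sends at least $\beta N/20$ chords to other blocks, so it lies in at least $q/25$ dense pairs. For $0\le t\le50$, the set $\{j>50:(B_t,B_{j+t})\text{ is dense}\}$ thus has at least $q/25-101$ elements. Some $j$ lies in three of these $51$ sets.

In each of the three corresponding dense pairs, choose a $K_{40,40}$ and take the first vertex of each side. Two of the resulting chords, $c_uc_v$ and $c_{u'}c_{v'}$, satisfy $u<u'<v<v'$ and $u+v\equiv u'+v'\pmod 2$. The cycle
$$c_u\,c_v\overleftarrow Cc_{u'}\,c_{v'}\overrightarrow Cc_u$$
omits an even number of vertices, at most $102\beta$. These include the other $78$ vertices of the first $K_{40,40}$, which we take as $F$.

Delete $c_uc_v$ and shorten the remaining path repeatedly until its length is at most $40$. The $K_{40,40}$ closes each of these paths with a path of any length $1,3,\dots,79$. It also supplies the short even cycles. ∎

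**Lemma 4.** *Let $D$ be a nonempty digraph, loops allowed, with at most $2N$ vertices and minimum out-degree at least $N/10$. There is a nonempty vertex set $Z$ such that:*

(a) *each vertex of $Z$ has at most $\eta N$ out-neighbours outside $Z$;*

(b) *for all $d,d'\in Z$ there are bounded $m\ge2$ and $p\in\{1,\dots,m\}$, and $\Omega(N^m)$ closed walks $d_1\to\dots\to d_m\to d_1$ with $d\to d_1$ and $d_p\to d'$.*

*Proof.* Put $\gamma=\eta^2/1000$, and let $e(A,B)$ count the arcs from $A$ to $B$. Among sets of size at least $N/20$, choose $U$ minimizing $e(U,\overline U)+\gamma N|U|$. Comparison with $V(D)$ gives $e(U,\overline U)\le2\gamma N^2$. Comparison with subsets gives
$$e(R,U\setminus R)\ge\gamma N|U\setminus R|\qquad(R\subseteq U,\ |R|\ge N/20).\tag{1}$$

Let $U_0$ consist of the vertices of $U$ with at most $N/40$ out-neighbours outside $U$. Then $|U\setminus U_0|\le80\gamma N$, so $U_0\neq\emptyset$ and $|U|\ge3N/40$. By (1), every vertex of $U$ has at least $\gamma N$ in-neighbours in $U$.

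Fix $x\in U_0$, and let $R_0$ be its out-neighbourhood in $U$. Obtain $R_{t+1}$ from $R_t$ by adding all vertices of $U$ with at least $\gamma N/2$ in-neighbours in $R_t$. By (1), $|R_{t+1}\setminus R_t|\ge(\gamma/4)|U\setminus R_t|$. After boundedly many steps $|U\setminus R_t|\le\gamma N/2$, and then $R_{t+1}=U$. Induction on $t$ and the pigeonhole principle give the following.

(∗) For $x\in U_0$ and $y\in U$, there is a bounded $j\ge0$ such that $\Omega(N^j)$ walks from $x$ to $y$ have $j$ internal vertices.

Let $U_1$ consist of the vertices of $U_0$ with at least $\gamma N$ in-neighbours in $U_0$. Then $e(U_0,\overline{U_1})\le(2+160+2)\gamma N^2$. So the set $B$ of vertices of $U_0$ with more than $\eta N/2$ out-neighbours outside $U_1$ has size at most $\eta N/2$.

Put $Z=U_1\setminus B$. Each vertex of the nonempty set $U_0\setminus B$ has at most $\eta N$ out-neighbours outside $Z$. Hence $Z\neq\emptyset$ and (a) holds. For (b), choose an out-neighbour of $d$ in $U_0$ and an in-neighbour of $d'$ in $U_0$, in $\Omega(N^2)$ ways. Join them in both directions by (∗), and apply the pigeonhole principle to the two lengths. ∎

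Fix a frame. A *dart* is an ordered pair $(x,w)$ with $xw\in E(C)$ and $x$ active. Its *tail* is $x$ and its *head* is $w$. Let $D$ be the digraph on darts in which $(x,w)\to(x',w')$ when $xw'$ is a chord.

Let $L$ be a large constant, fixed in the next proof. A pair $xw$ is *virtual* if it has the following property. Let $Q$ be any cycle through $xw$, and let $A\subseteq E(Q)\cap E(C)$ have size at least $N-\sqrt N$. Then a cycle on $V(Q)$ can be obtained from $Q$ by deleting $xw$ and at most $L$ edges of $A$, and adding chords.

Thus boundedly many virtual pairs can be removed from a near cycle in turn, while protecting any bounded set of other edges. The same holds for a near path: join its ends temporarily by a protected edge.

**Lemma 5.** *Let $Z$ be given by Lemma 4 for an induced subdigraph of $D$. If $x$ is the tail of a dart of $Z$ and $w\ne x$ is the head of a dart of $Z$, then $xw$ is virtual.*

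*Proof.* Let $Q$ and $A$ be given, and apply Lemma 4(b) to the two darts. Only $o(N^m)$ of the closed walks use a dart whose edge is outside $A\setminus\{xw\}$. By (E), the remaining walks contain a product $A_1\times\dots\times A_m$ with $|A_i|=2m(m+2)$.

We pass to subsets such that:

- all darts of $A_i$ point the same way along the path $Q-xw$;
- the sets $A_i$ lie in pairwise disjoint subpaths;
- $|A_i|=m+1$ for $i\le p$, and $|A_i|=m$ for $i>p$.

To do so, first keep the majority direction in each set. Then scan the path until some set has shown as many darts as it needs, and select those darts. Discard from each other set the at most $m+2$ darts touching the scanned part, and continue with these sets.

Deleting the edges of $A_i$ cuts out $|A_i|-1$ *pieces*. Each is a path, possibly trivial, from a head of $A_i$ to a tail of $A_i$. Their removal leaves a hole in $Q$ between a tail and a head of $A_i$.

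Fill this hole, starting from the tail, with one piece from each of $A_{i+1},A_{i+2},\dots,A_{i-1}$, indices modulo $m$. Replace $xw$ by a path from $x$ through one piece from each of $A_1,\dots,A_p$ to $w$. Traverse every piece from head to tail. There are exactly enough pieces to use each once, and all joining pairs are chords. It suffices to take $L\ge m(m+1)$ for all possible $m$. ∎

A *basin* is a nonempty vertex set $W$ such that the set $I$ of $C$-neighbours of its vertices consists of active vertices, and:

- $|\Gamma(x)\setminus W|\le4\eta N$ for every $x\in I$;
- every pair $xw$ with $x\in I$, $w\in W$ and $x\ne w$ is virtual.

Fix a maximal family $W_1,\dots,W_h$ of disjoint basins, with corresponding sets $I_1,\dots,I_h$. Then $|W_a|\ge(1/8-5\eta)N$, and the sets $I_a$ are pairwise disjoint.

**Lemma 6.** *Let $P$ be a near path from an active vertex to $z$, and let $F$ be a bounded set of its edges. By replacing boundedly many edges outside $F$ with chords, we can obtain a path on $V(P)$ from a vertex of $I_1\cup\dots\cup I_h$ to $z$. In particular, $h\ge1$.*

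*Proof.* Let $S_t$ be the set of active $y$ for which some $y$–$z$ path on $V(P)$ arises by replacing at most $t(L+2)$ edges of $P$ outside $F$ with chords. These sets are nonempty and increasing. Choose $t\le1/\eta$ with $|S_{t+1}\setminus S_t|\le\eta N$.

For $y\in S_t$, fix such a path $P_y$, oriented from $y$. Call $u\in\Gamma(y)$ *ordinary* if both $C$-edges at $u$ lie in $E(P_y)\setminus F$. All but boundedly many $u\in\Gamma(y)$ are ordinary, and rotating at an ordinary $u$ shows that $u^-\in S_{t+1}$.

At most $2\eta N$ darts have tails in $S_{t+1}\setminus S_t$. So the darts with tails in $S_t$ induce a subdigraph of $D$ with minimum out-degree at least $N/10$. Apply Lemma 4 to it to obtain $Z$.

Let $y$ be the tail of a dart of $Z$. Call $u\in\Gamma(y)$ *good* if it is ordinary and every dart with head $u$ and tail in $S_{t+1}$ belongs to $Z$. All but $3\eta N+O(1)$ vertices of $\Gamma(y)$ are good, and $(u^-,u)\in Z$ for every good $u$.

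Let $v$ be the last good vertex on $P_y$. For any good $u\notin\{v,v^-\}$, consider the path
$$u^+\overrightarrow{P_y}v^-\ u\overleftarrow{P_y}y\ v\overrightarrow{P_y}z.$$
Here $yv$ is a chord, and $v^-u$ is virtual by Lemma 5. Removing this virtual pair shows that $u^+\in S_{t+1}$. Hence $(u^+,u)\in Z$ as well.

It follows that the vertices that are heads of two darts of $Z$ form a basin, all of whose $C$-neighbours lie in $S_t$. By maximality this basin meets some $W_a$. So $S_t$ meets $I_a$. ∎

From now on $W=W_1\cup\dots\cup W_h$. This set cuts $C$ into $|W|$ paths, called *gaps*. A gap is *pure of class $a$* if both its ends lie in $W_a$, and *mixed* if its ends lie in different basins. We have
$$\sum_{\text{gaps}}(\text{length}-4)=N-4|W|,$$
and $\ell\le5(\ell-4)$ for $\ell\ge5$. This gives the following.

**(G)** *If $h\ge2$ and only boundedly many gaps have length less than $4$, then $h=2$ and all but $O(\eta N)$ edges of $C$ lie in gaps of length $4$.*

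When $h=2$ we always write $\{a,b\}=\{1,2\}$. In the next lemma $X_1,Y_1,X_2,Y_2$ are arbitrary vertex sets, and a *$c$-pair* is a pair with one end in $X_c$ and the other in $Y_c$.

**Lemma 7.** *Let $P$ be a possibly trivial path from $X_a$ to $Y_a$, and let $Q$ be a disjoint cycle containing a $b$-pair. Suppose that $Q$ contains an $a$-pair or $P$ contains a $b$-pair. Then $P$ and $Q$ can be merged into one cycle on $V(P)\cup V(Q)$ with at most three new edges, each a $1$-pair or a $2$-pair.*

*Proof.* In the first case, insert $P$ into the $a$-pair of $Q$. In the second, delete the $b$-pair of $Q$, insert the resulting path into the $b$-pair of $P$, and join the ends of $P$. ∎

In our applications a mixed gap contains both kinds of pair. So the last hypothesis holds whenever $P$ or $Q$ contains a mixed gap.

## 4. Proof of Theorem 2

Let $H$ be Hamiltonian and not pancyclic. We must show that $n=4r-4$ or $n\ge4r-2$, so we may assume $r\ge n/4$.

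Let $G$ be the incidence graph between $V(H)$ and the hyperedges of a Hamiltonian Berge cycle. It is a frame with $N=2n$, in which the hyperedges are active. Cycles of length $2\ell$ in $G$ give Berge cycles of length $\ell$. By Lemma 3, $G$ has no cycle of length $N-2s$ for some $1\le s\le K$.

**Structure.** If $h=1$, delete the $2s$ vertices following some $w\in W_1$, apply Lemma 6 with $z=w$, and close with a virtual pair. This is a contradiction, so $h\ge2$.

Gaps have even length, and those of length $2$ are pure because the $I_a$ are disjoint. If a pure gap of length $2$ or $4$ starts at $w\in W_a$, the third vertex after $w$ lies in $I_a$. A virtual pair then skips two vertices. We cannot do this at $s$ separate places, so there are only boundedly many such gaps.

By (G), $h=2$ and all but $O(\eta N)$ edges of $C$ lie in mixed gaps $w_1x_1ux_2w_2$, where $w_c\in W_c$ and $x_c\in I_c$. Call these gaps *regular*, and let $U$ be the set of their middle vertices. There are $\Omega(N)$ triples of consecutive regular gaps.

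In two consecutive regular gaps $w_1x_1ux_2w_2x_2'u'x_1'w_1'$, the virtual pair $x_1w_1'$ skips six vertices. If we also insert the path $x_2w_2$ into an $I_2$–$W_2$ edge elsewhere, we lose only four. Every even number at least $4$ is a sum of fours and sixes. Hence $s=1$.

**More removable pairs.** Let $T_a$ be the set of active vertices with at least $N/20$ chords to $W_a\cup U$. Then $I_a\subseteq T_a$, and every active vertex lies in $T_1\cup T_2$.

A pair $xw$ with $x\in T_a$ and $w\in W_a$ can be removed from a near cycle using chords and virtual pairs, as follows. Let $P$ be the remaining path from $x$ to $w$. Choose $v\in\Gamma(x)\cap(W_a\cup U)$ such that the gaps containing $v$ are intact. If $v^-\in I_a$, rotate at $v$ and close with a virtual pair.

Otherwise $v\in U$ and $v^+\in I_a$, and the cycle $x\overrightarrow Pv\,x$ contains an $I_b$–$W_b$ edge. Some other regular gap lies in this cycle or in the path $v^+\overrightarrow Pw$. Merge the two by Lemma 7 with $(X_c,Y_c)=(I_c,W_c)$.

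Call a near path or cycle *valid* if it consists of edges of $G$ and $T_c$–$W_c$ pairs, $c=1,2$. We have shown that no valid cycle has $N-2$ vertices.

**The neighbours of one hyperedge.** Fix $a$ and a regular gap $g=w_ax_aux_bw_b$ with a regular gap on each side. Let $z$ be any of the $r-1$ neighbours of $x_a$ in $G$ other than $u$. We claim:

(†) There is no valid path $P$ on $N-2$ vertices from $z$ to $T_a$ such that $z\in W_a$ or $g\subseteq P$.

If $z\in W_a$, the path closes directly. Otherwise $zx_a$ is a chord. If $w_a$ precedes $x_a$ on $P$, rotate at $x_a$ and close. If not, merge the cycle $z\overrightarrow Px_a\,z$ with the rest of $P$, which starts at $w_a$. Lemma 7 with $(X_c,Y_c)=(T_c,W_c)$ permits this, since the cycle contains $w_bx_b$ and another regular gap is intact. This proves (†).

Let $zy\in E(C)$, and assume that $z\in W_a$ or $zy\notin E(g)$. Orient $C$ so that $y=z^+$, and take a distant regular gap traversed as $w_a'x_a'u'x_b'w_b'$. If $y\in T_b$, the path $z\overleftarrow Cw_b'\,y\overrightarrow Cx_a'$ contradicts (†). So $y\notin T_b$.

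Every vertex of $(W_b\cup U)\setminus\{u\}$ is joined to $I_b$ by a $C$-edge outside $g$. Hence $z\notin W_b\cup U$. So either $z\in W_a$, or $z$ lies in no regular gap and has distance more than $4$ from $g$ along $C$.

In both cases, neither $C$-neighbour of $z$ lies in $T_b$. Also, neither vertex at distance $3$ from $z$ lies in $T_a$, since deleting the two vertices in between would contradict (†).

**Counting.** Give each of the $n$ active vertices a colour $c$ such that it lies in $T_c$, and read the colours around $C$. Each $z$ above is the centre of a maximal run of exactly two active vertices of colour $a$. So each colour has at least $r-1$ runs of length two. The total number of runs is even. Either there are no further runs and $n=4r-4$, or there are at least two and $n\ge4r-2$. Together with Section 2, this proves Theorem 2. ∎

## 5. Proof of Theorem 1

By Theorem 2 we may assume $r\le n/4+1$. Let $H$ be Hamiltonian with $\delta(H)\ge\delta_0(n,r)$.

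### 5.1 Reduction to long cycles

Take a Berge cycle of length $n$ or $n-1$. Let $C$ be its underlying graph cycle, and let $e(xy)$ be the hyperedge used on $xy\in E(C)$, its *own label*. All other hyperedges are *extra*. A pair is *heavy* if it lies in at least $M=r+\lceil\sqrt n\rceil$ extra hyperedges. Let $\Gamma$ consist of the heavy pairs in $V(C)$ that are not edges of $C$.

A hyperedge contains at most $r$ edges of any graph cycle. So Hall's theorem gives:

**(H)** *Suppose some edges of a graph cycle are labelled by distinct hyperedges containing them, at most $\sqrt n$ of which are extra, and all its other edges are heavy. Then the labelling extends to a Berge cycle.*

Fix a vertex $x$. An extra hyperedge through $x$ is *good at $x$* if all pairs $xy$ in it are heavy. At most $(M+1)n$ hyperedges through $x$ are not good. Hence the number $\mu$ of good ones satisfies
$$\mu\ge(1-\eta)\binom{k}{r-1}\qquad\text{and}\qquad\mu\ge n^2/200.\tag{2}$$
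Indeed, $(M+1)n=o\big(\binom{k}{r-1}\big)$ uniformly for $3\le r\le k-2$. For $r\ge k-1$ we have $\mu\ge n^2/2\ge\binom{k}{r-1}$.

If $x$ lies in $d<k$ heavy pairs, then $0<\mu\le\binom{d}{r-1}\le\frac dk\binom{k}{r-1}$. So every vertex lies in at least $(1-\eta)k$ heavy pairs, and $(C,\Gamma)$ is a frame with all vertices active.

For short cycles, start with the hyperedges good at $x$. Whenever a vertex $y\neq x$ lies in fewer than $2^{50}$ of the remaining ones, delete those containing $y$. By (2), a nonempty family survives. In it we can greedily build a Berge path $y_1\dots y_{40}$ with all $y_i\ne x$: at each step, at most $2^{41}+40$ hyperedges are already used or contain no new vertex. Each pair $xy_i$ lies in at least $2^{50}$ hyperedges. This gives Berge cycles of lengths $2,\dots,41$.

By Lemma 3 and (H), applied to cycles of lengths $n$ and $n-1$, it now suffices to find Berge cycles of length $n-s$ for all $1\le s\le K+1$. **Suppose that one such length $n-s$ is missing.** From now on $C$ is Hamiltonian and $N=n$.

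### 5.2 Almost all gaps are pure of length four

Call a pair *soft* if it joins $W_a$ to $I_a\cup W_a$ for some $a$. In this section, a near path or cycle is *valid* if:

- each edge is a chord, is declared soft, or is labelled by a hyperedge containing it;
- the labels are distinct;
- all but boundedly many edges are $C$-edges with their own labels.

Edges of $C$ keep their own labels unless we say otherwise.

*Every valid cycle yields a Berge cycle on the same vertex set.* By (H) and the definition of virtual pairs, we need only show how to remove a pair $ww'$ inside $W_a$.

Let $P$ be the remaining path from $w$ to $w'$. Let $W_a'$ consist of the vertices of $W_a$ with both $C$-edges on $P$. A vertex $x\in I_a$ forms heavy pairs with at most $5\eta n$ vertices outside $W_a'$. So the number of hyperedges good at $x$ with at most one vertex in $W_a'\setminus\{x\}$ is at most
$$n\binom{\lfloor5\eta n\rfloor}{r-2}\le9(r-1)(41\eta)^{r-2}\binom{k}{r-1}\le\mu/2.$$
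Hence an unused extra hyperedge contains two vertices $u,v\in W_a'$, say with $u$ before $v$ on $P$. Use it to label $vu$ in the cycle
$$w\overrightarrow Pu^-\ w'\overleftarrow Pv\ u\overrightarrow Pv^-\ w.$$
The other two new pairs are virtual, as required.

**Claim 8.** *We have $h=2$, and only boundedly many gaps have length at most $3$ or are mixed of length $4$.*

*Proof.* If $h=1$, delete the $s$ vertices following a vertex of $W_1$, apply Lemma 6, and close the path. So $h\ge2$.

For each kind of gap below, we show how to shorten a valid cycle $Q$ by one while changing boundedly many edges. The operation needs only boundedly many gaps of that kind around which $Q$ still agrees with $C$, labels included. If there were more than a suitable constant number of such gaps, we could apply it $s$ times starting from $C$, a contradiction.

*Pure gaps of length at most $3$.* If the gap starts at $w\in W_a$, then $w^{++}\in I_a\cup W_a$, so we can skip $w^+$. This case includes all gaps of length $2$.

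*Mixed gaps of length $1$.* Take two, traversed by $Q$ as $ww'$ and $vv'$, with $w,v$ in one basin and $w',v'$ in another. The valid cycle $w'\overrightarrow Qv\ w^-\overleftarrow Qv'\ w'$ omits just $w$.

These two cases give $n\ge3|W|-O(1)$, so $h=2$.

*Mixed gaps of length $3$ or $4$.* Write such a gap as $wii'w'$ or $wipi'w'$, with $w\in W_1$ and $w'\in W_2$. In the first case choose $p\in e(ii')\setminus\{i,i'\}$. In both cases call $p$ the *pivot*.

A digraph with out-degrees at most one is $3$-colourable. So we may keep a third of these gaps such that no pivot of a kept gap is interior to another kept gap. Each step will delete $i$ or $i'$ from a kept gap, so the pivots of the other kept gaps stay on the cycle.

Take an unchanged kept gap, and orient $Q$ along it from $w$ to $w'$. If $p\in\{w,w'\}$, then $e(ii')$ lets us skip a vertex. Otherwise define a valid path $P$ ending at $w$ and omitting $i$:

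- for length $4$, let $P=Q-i$;
- for length $3$, let $P=p^-\overleftarrow Qi'\ p\overrightarrow Qw$, with $i'p$ labelled $e(ii')$.

Apply Lemma 6 with $F=\{w'i',i'p\}$ to get a path $P'$ from some $y\in I_1\cup I_2$ to $w$. If $y\in I_1$, close it.

If $y\in I_2$, delete $i'$ and add the path $wip$. The edge $ip$ gets its own label for length $4$, and the label $e(ii')$ for length $3$. If $p$ precedes $w'$ on $P'$, the result is a path from $y$ to $w'$, which we close. Otherwise we get the path $y\overrightarrow{P'}w'$ and a disjoint cycle through $wi$. One of them contains another mixed gap, so Lemma 7 with $(X_c,Y_c)=(I_c,W_c)$ merges them. ∎

By (G), all but $O(\eta n)$ edges of $C$ lie in pure gaps $wiji'w'$ of length $4$. In this section we call these gaps *regular*, with *ports* $i,i'$ and *middle* $j$. Each class has $(1/8-O(\eta))n$ regular gaps. Let $V_a$ be the set of vertices in regular gaps of class $a$.

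In a regular gap, the soft pairs $iw'$ and $ww'$ skip two and three vertices respectively. Every integer at least $2$ is a sum of twos and threes. Hence $s=1$: **there is no Berge cycle of length $n-1$.**

### 5.3 Ports

Let $P$ be a path from $z$ to $y$ containing a regular gap of class $a$. Suppose the gap has ports $i,i'$ in either order, middle $j$, and ends $v,v'$ in this order. The *port move at $i$* replaces $P$ by
$$v\overleftarrow Pz\ i\,j\,i'\ v'\overrightarrow Py.$$
It uses the pair $zi$ and the soft pair $i'v'$. It preserves the vertex set and changes the end $z$ to a vertex of $W_a$.

Put
$$T_a=W_a\cup I_a\cup\{x:|\Gamma(x)\cap V_a|\ge n/20\}.$$
Then $T_1\cup T_2=V(H)$.

*We may now count all $T_a$–$W_a$ pairs as soft.* To remove a new such pair $xw$ from a near cycle, delete it and choose $v\in\Gamma(x)\cap V_a$ whose gaps are intact. If $v$ is a port, make the port move. Otherwise both $C$-neighbours of $v$ lie in $I_a$, and we rotate at $v$. In either case a soft pair of the earlier kind closes the path.

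The middle of a regular gap of class $b$ is not in $T_b$, since otherwise we could skip a port. So it lies in $T_a$.

This gives a second operation, *conversion*. Let $P$ be a path on all $n$ vertices, from $z$ to $y$, that traverses a regular gap $wiji'w'$ of class $b$. Then $z\overrightarrow Pw\ y\overleftarrow Pj$ has $n-1$ vertices and runs from $z$ to $T_a$. Its only new pair is $wy$, which is soft if $y\in T_b$.

Call a hyperedge *free* if it is extra or equals $e(xw)$ for a $C$-edge $xw$ with $w\in W$. In the latter case we may use it elsewhere by declaring $xw$ soft. A port $i$ is *linked* to $z\ne i$ if a free hyperedge contains both.

**Claim 9.** *Let $i$ be a port of a regular gap $g$ of class $a$. Let $z,y,y'$ be consecutive on $C$, with $zy\notin E(g)$. Suppose that $i$ is linked to $z$ or that $i\in e(zy)$. Then $y\notin T_b$. If also $yy'\notin E(g)$, then $y'\notin T_a$.*

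*Proof.* If $y\in T_b$, apply conversion to $C-zy$. If $yy'\notin E(g)$ and $y'\in T_a$, take $C-y$. Either way we get a valid path on $n-1$ vertices, from $z$ to $T_a$, containing $g$. Make the port move at $i$, labelling $zi$ with the given hyperedge, and close with a soft pair. This is a contradiction. ∎

We deduce the following.

**(L)** *The port $i$ of a regular gap $wiji'w'$ of class $a$ is linked to no vertex of $(V_1\cup V_2)\setminus(W_a\cup\{j\})$. In particular, no free hyperedge contains two ports.*

Indeed, a link to $i'$ would let us skip $j$. Within its own gap, every vertex of $V_b$ and every port of class $a$ has a neighbour in $T_b$. Every middle of class $a$ is two steps from $W_a$. So Claim 9 excludes all the remaining vertices.

### 5.4 The exact count

Let $W_a^*$ consist of $W_a$ and all vertices linked to at least $100$ ports of class $a$. By (L), the added vertices lie outside $V_1\cup V_2$. Put $T_a^*=T_a\cup W_a^*$ and $W^*=W_1^*\cup W_2^*$. From now on, an *$a$-pair* joins $T_a^*$ to $W_a^*$.

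Call a cycle *admissible* if all but at most ten of its edges are $C$-edges with their own labels, and each remaining edge is a $1$-pair, a $2$-pair, or labelled, with all labels distinct. Define admissible paths in the same way, with eight in place of ten.

**Claim 10.**

(i) *No admissible cycle has $n-1$ vertices.*

(ii) *No admissible path on $n-1$ vertices joins $W_a^*$ to $T_a^*$.*

(iii) *No admissible path on $n$ vertices joins $W_a^*$ to $T_b^*$.*

*Proof.* For (i), treat the unlabelled pairs in turn. Delete an $a$-pair, make a port move along a link for each end lying in $W_a^*\setminus W_a$, and close with a soft pair.

At most $20$ port moves are needed in total. At any time, at most $11+20$ regular gaps fail to be intact, which rules out at most $62$ ports. At most $30$ hyperedges have been assigned as new labels, which by (L) rules out at most $30$ more. So one of the $100$ linked ports is always available. We obtain a valid cycle on $n-1$ vertices, a contradiction.

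Part (ii) follows by joining the ends. Part (iii) follows from (ii) by conversion. ∎

Let $z\in W_a^*$. By (iii), its $C$-neighbours lie outside $T_b^*$. By (ii), the vertices two steps from it lie outside $T_a^*$. In particular, $W_1^*\cap W_2^*=\emptyset$.

Give every vertex a colour $c$ such that it lies in $T_c^*$, giving colour $a$ to all of $W_a^*$. The five colours centred at any $z\in W_a^*$ then read
$$b,\ a,\ a,\ a,\ b.\tag{3}$$

The set $W^*$ cuts $C$ into *segments*, which we call pure or mixed as before. By (3), pure segments have length at least $4$, and mixed segments have length $3$ or at least $5$. The number of mixed segments is even and positive, and each contains a $1$-pair and a $2$-pair.

**Claim 11.** *If some segment has length $3$, then there is exactly one other mixed segment, and it has length at least $7$.*

*Proof.* Orient $C$ so that the segment reads $wii'w'$, with $w\in W_1^*$ and $w'\in W_2^*$. Let $e=e(ii')$, and choose $p\in e\setminus\{i,i'\}$. Then $p\notin\{w,w'\}$, since otherwise $e$ skips a vertex.

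Claim 10(ii), applied to $p^-\overleftarrow Ci'\ p\overrightarrow Cw$, shows that $p^-$ has colour $2$. The path $w'\overrightarrow Cp^-$ and the cycle $p\overrightarrow Ci\ p$ cover all vertices except $i'$. By Lemma 7 and Claim 10(i), neither contains a mixed segment. So every other mixed segment contains $p^-p$. Reversing the orientation and exchanging the classes shows that it also contains $pp^+$.

Hence there is exactly one other mixed segment $y_0y_1\dots y_m$. It has $y_0\in W_2^*$, $y_m\in W_1^*$, and $p=y_t$ for some $0<t<m$.

Suppose $m\le6$. By the same symmetry we may assume $t\le3$. By (3), $y_1$ has colour $2$ and $y_2$ has colour $1$, so $t\ne3$. If $t=1$, the path $y_0\overleftarrow Ci'\ y_1\overrightarrow Ci$ contradicts Claim 10(iii). Thus $p=y_2$.

Let $f=e(y_1y_2)$, and choose $q\in f\setminus\{y_1,y_2\}$.

- If $q=i$, the path $w\overleftarrow Cy_2\ i\overrightarrow Cy_1$, with $y_2i$ labelled $f$, contradicts Claim 10(iii).
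- If $q=i'$, so does the path $w'\overrightarrow Cy_1\ i'\ y_2\overrightarrow Ci$, with $y_1i'$ labelled $f$ and $i'y_2$ labelled $e$.

Otherwise $q$ lies on both of the admissible paths
$$P_1=y_1\overleftarrow Ci'\ y_2\overrightarrow Cw,\qquad P_2=y_2\overrightarrow Cy_0.$$
Each has $n-1$ vertices and does not use $f$, and $P_a$ ends in $W_a^*$. We can rotate either path at $q$ using $f$. By Claim 10(ii), the predecessor of $q$ on $P_a$ does not have colour $a$.

If $q$ lies on $y_3\overrightarrow Cw$, its two predecessors coincide, a contradiction. If $q=y_0$, then $f$ closes $P_2$, again a contradiction.

In the remaining case $q$ lies on $w'\overrightarrow Cy_0^-$. Its predecessor on $P_1$ is its $C$-successor $q^+$, which therefore has colour $2$. Insert the path $q^+\overrightarrow Cy_0$ into the $2$-pair $i'w'$ of the cycle $y_2\overrightarrow Cq\ y_2$, whose last edge is labelled $f$. This contradicts Claim 10(i). ∎

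Whether or not a segment of length $3$ exists, we obtain
$$n-4|W^*|=\sum_{\text{segments}}(\text{length}-4)\ge2.$$
Therefore
$$\min\{|W_1^*|,|W_2^*|\}\le k.\tag{4}$$

### 5.5 A vertex of small degree

Call a port of class $a$ *clean* if it is linked to no vertex outside $V_1\cup V_2\cup W_a^*$. There are $O(\eta n)$ such outside vertices, each linked to fewer than $100$ ports of class $a$. So each class has at least $n/5$ clean ports.

Let $i$ be a clean port, lying in the gap $g=wiji'w'$ of class $a$. We bound its degree.

*Free hyperedges.* By (L), a free hyperedge through $i$ lies in $W_a^*\cup\{i,j\}$. Suppose it contains $j$. Since $r\ge3$, it also contains some $z\in W_a^*$. Use it to rotate the path $C-i$, oriented from $j$ to $w$, at $z$. The new end has colour $a$ by (3), contradicting Claim 10(ii). Hence at most $\binom{|W_a^*|}{r-1}$ free hyperedges contain $i$.

*Other hyperedges.* Suppose $i\in e(zy)$ with $z,y\notin W$. If $zy\in E(g)$, then $zy=ij$, because $i\in e(ji')$ would let us skip $j$.

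Suppose that $zy$ lies in another pure segment of length $4$. By Claim 9, applied in both directions, neither $z$ nor $y$ lies in $T_b$. The three interior vertices of the segment are coloured $a,b,a$ or $b,a,b$, and an interior vertex of colour $c$ lies in $T_c$. So $zy$ must be an end edge of a segment of class $a$, say with $y\in W_a^*\setminus W_a$.

Then $y\notin V(g)$. The other $C$-neighbour $y'$ of $y$ has colour $a$ and is interior to a segment, so $y'\in T_a$. This contradicts Claim 9.

Let $X$ be the set of edges of $C$ lying in no pure segment of length $4$. We have shown that every clean port $i$ of class $a$ satisfies
$$d_H(i)\le\binom{|W_a^*|}{r-1}+1+\big|\{xy\in X:i\in e(xy)\}\big|.\tag{5}$$
Regular gaps are pure segments of length $4$, so $|X|=O(\eta n)$. By (4), choose $a$ with $|W_a^*|\le k$.

**Case $r\ge k-1$.** Inequality (5) gives $\delta(H)\le\binom k2+n<n^2$.

**Case $r=3$.** The own labels of the edges in $X$ cover $O(\eta n)$ vertices, so they miss some clean port of class $a$. Thus $\delta(H)\le\binom k2+1$.

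**Case $4\le r\le k-2$.** Here
$$\binom{k}{r-1}-\binom{k-1}{r-1}=\binom{k-1}{r-2}>n.$$
So (5), applied to both classes, forces $|W_1^*|,|W_2^*|\ge k$. Consequently
$$\sum_{\text{segments}}(\text{length}-4)\le n-8k\le9.$$
At most one segment has length $3$. The segments of length at least $5$ therefore contribute at most $10$ to this sum, and have total length at most $50$. Hence $|X|\le53$, and (5) gives $\delta(H)\le\binom{k}{r-1}+54$.

If moreover $r\le n/300$, the own labels of the edges in $X$ cover at most $53r<n/5$ vertices. They miss some clean port of class $a$, so $\delta(H)\le\binom{k}{r-1}+1$.

Every case contradicts $\delta(H)\ge\delta_0(n,r)$. Together with Section 2, this proves Theorem 1. ∎

## References

1. T. Bailey, Y. Li and R. Luo, *Berge pancyclic hypergraphs*, arXiv:2410.21733.
2. T. Bailey, I. Hollars, Y. Li and R. Luo, *Pancyclicity in hypergraphs with large uniformity*, arXiv:2505.00130.
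3. M. Bucić, E. Jahn, A. Pokrovskiy and B. Sudakov, *2-factors with $k$ cycles in Hamiltonian graphs*, arXiv:1905.09729.
4. R. Entringer and E. Schmeichel, *Edge conditions and cycle structure in bipartite graphs*, Ars Combin. 26 (1988), 229–232.
5. P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.
6. R. Gould, P. Haxell and A. Scott, *A note on cycle lengths in graphs*, Graphs Combin. 18 (2002), 491–498.
7. Z. Hu and J. Sun, *Weakly bipancyclic bipartite graphs*, Discrete Appl. Math. 194 (2015), 102–120.
8. A. Kostochka, R. Luo and G. McCourt, *Dirac's Theorem for hamiltonian Berge cycles in uniform hypergraphs*, arXiv:2109.12637.
9. L. Pósa, *Hamiltonian circuits in random graphs*, Discrete Math. 14 (1976), 359–364.
10. H. Shin, *One extra edge forces Berge pancyclicity*, arXiv:2606.12230.
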